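# Informative Dissent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether agents with different private costs can learn the truth when each of them sees only the last $m$ actions. With two states and two actions, for agents who see the number of recent adopters but not their own position, we find the exact memory that complete learning requires. It is finite if and only if a single dissent moves even an extreme belief by a non-vanishing amount. With any finite numbers of states and actions, we show that a fixed finite memory achieves complete learning whenever the entire history does, provided that all types strictly agree on the best action in each state. If agents know their positions, a correct herd then forms almost surely. The proof rests on an improvement principle for heterogeneous preferences, in which the disagreement in a sample pays for the noise in that sample.

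**Keywords:** social learning, heterogeneous preferences, finite memory, improvement principle.

**JEL Codes:** C72, D82, D83.

## 1 Introduction

People usually learn from a few others whose circumstances they do not know. A farmer sees which neighbors planted a new seed, but not how well it suits their land. A manager sees which rivals bought a technology, but not what they paid. Such hidden differences can impede learning: Munshi (2004) finds weaker social learning among Indian rice growers, whose conditions varied widely, than among wheat growers.

This paper asks whether a society with hidden differences and a short memory can nevertheless learn the truth. Neither of the two standard arguments applies. The martingale argument needs agents to see the entire history. The *improvement principle* needs identical preferences, so that an agent can secure a predecessor's payoff by copying him. Lobel and Sadler (2016) show that diverse preferences break this principle and can prevent learning when agents observe boundedly many others.

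We begin with the observation structure of Antić and Pei (2026), in which an agent sees how many of the last $m$ agents adopted a risky action and does not know when learning began. We allow general distributions of signals and costs, subject to a monotonicity condition. Every agent would adopt in the high state and not in the low state, but agents differ in how much evidence they require.

Our first result is that learning is complete if and only if $m$ is at least an explicit number $m^*$. This number is finite if and only if *dissent is informative*: however confident an observer is, one action against his belief gives the other state a probability bounded away from zero. For example, suppose that costs are uniform, a fraction $\eta$ of agents know the state, and the others know nothing. Then learning is complete if and only if $(m+1)\eta\ge 1$. With the same costs and normal signals, no finite memory suffices, although the entire history does.

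Our main result is that the sufficiency of a finite memory is general. It continues to hold when agents know their positions, the order of recent actions, or anything else about past play. It also holds for any finite sets of states and actions and any signal distribution, provided that all cost types strictly agree on the best action in each state. In that setting, *society learns with a fixed finite memory if and only if it learns with the entire history*.

The reason is that an agent can imitate a group even when he cannot usefully imitate any of its members. If a fraction $y$ of his sample adopted, he can adopt when his own cost is among the lowest fraction $y$ of costs. This secures the sample's average payoff, up to sampling noise. A law of large numbers would now give only approximate learning, since the noise remains for any fixed $m$. We show that, summed over agents, the loss from noise is a small multiple of the *disagreement* within samples. Disagreement is in turn worth a fixed multiple of itself to the agent who sees it. If he is uncertain, his own signal is valuable. If he is confident, he gains by overruling part of the sample. Beyond some finite $m$, the gain exceeds the loss no matter how rare mistakes have become.

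Our paper contributes to the literature on long-run social learning. Smith and Sørensen (2000) and Goeree, Palfrey, and Rogers (2006) allow heterogeneous preferences but assume that the entire history is observed. Banerjee and Fudenberg (2004) and Acemoglu, Dahleh, Lobel, and Ozdaglar (2011) develop the improvement principle. It has been extended to unknown positions (Monzón and Rapp, 2014), to general states and actions (Kartik, Lee, Liu, and Rappoport, 2024), and to selective sampling (Zhao, 2026), in each case with identical preferences. Our Theorem 3 carries the characterization of Kartik et al. to heterogeneous preferences and finite memory.

The closest paper is Lobel and Sadler (2016). They fix a bound on sample sizes and show that sufficiently diverse preferences prevent learning. Absent homophily, their positive results concern dense networks, in which samples grow without bound. We fix the preferences and ask whether some bounded sample suffices. To our knowledge, ours are the first general results of this kind.

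We use three ideas from earlier work. Antić and Pei (2026) show that, in a steady state, the probability of a sequence of $m$ actions depends only on its number of adoptions. Our Lemma 1 extends their balance equation to a process with a beginning. Comparing probability flows across a cut in the two states goes back to Hellman and Cover (1970). The cost function $K$ in Appendix D is, up to sign, the generalized entropy of discrete choice theory (Galichon and Salanié, 2022).

## 2 Baseline Model

One agent moves in each period $t=1,2,\ldots$. A state $\theta\in\{0,1\}$ is drawn once, with $\Pr(\theta=1)=\pi\in(0,1)$. Agent $t$ either adopts ($a_t=1$) or does not ($a_t=0$), and earns $(\theta-c_t)a_t$. The costs $c_t$ are private, i.i.d., independent of everything else, and take values in $(0,1)$. Hence $a_t=\theta$ is the *correct* action for everyone. Let $G$ be the distribution function of costs, and let $\underline c$ and $\overline c$ be the endpoints of its support.

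Each agent receives a private signal. Signals are i.i.d. given $\theta$, with likelihood ratio $\Lambda\in[0,\infty]$. They are *unbounded*: $\Pr(\Lambda>x)>0$ and $\Pr(\Lambda<x)>0$ for every $x\in(0,\infty)$. To avoid ties, we assume that $G$ is continuous or that $\Lambda$ has no atoms in $(0,\infty)$.

Agent $t$ also observes $n_t:=a_{t-m}+\dots+a_{t-1}$, where $m\ge1$ is the *memory*. Actions dated before period 1 are independent fair coin flips. He does not observe $t$. The game ends after each period with probability $\lambda\in(0,1)$, so he regards his position as an independent random variable $\tau$ with $\Pr(\tau=t)=\lambda(1-\lambda)^{t-1}$.

An agent's *social belief* $p$ is the probability he assigns to $\theta=1$ before seeing his signal. He adopts if $p\Lambda/(1-p)>c/(1-c)$. Let $q_\theta(p)$ be the probability of this event in state $\theta$, and let $q(p):=pq_1(p)+(1-p)q_0(p)$. The functions $q_0$ and $q_1$ are continuous and nondecreasing on $(0,1)$, and $q_0<q_1$. Moreover, $q_0(p)\to0$ as $p\to0$, and $q_1(p)\to1$ as $p\to1$. An observer who shares the belief $p$ and then sees action 1 or action 0 updates to

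$$\phi_1(p):=\frac{p\,q_1(p)}{q(p)}\qquad\text{or}\qquad \phi_0(p):=\frac{p\,[1-q_1(p)]}{1-q(p)}.$$

We maintain the following assumption in the baseline model.

**Assumption 1.** *$\phi_0$ and $\phi_1$ are strictly increasing on $(0,1)$.*

Smith, Sørensen, and Tian (2021) study this property under identical preferences. Corollary 1 shows that normal signals satisfy it for every $G$. It implies that $0<\phi_0(p)<p<\phi_1(p)<1$ and $0<q_0(p)<q_1(p)<1$ on $(0,1)$. We extend $\phi_0$, $\phi_1$, and $q$ to $[0,1]$ by continuity.

An *equilibrium* is a vector of social beliefs $(p_0,\dots,p_m)$ such that

$$p_n=\frac{\pi\mu_1(n)}{\pi\mu_1(n)+(1-\pi)\mu_0(n)}\quad\text{for every }n,$$

where $\mu_\theta(n):=\Pr(n_\tau=n\mid\theta)$ is computed when all agents best reply to these beliefs. Since $\mu_\theta(n)\ge\lambda2^{-m}$, an equilibrium exists by Brouwer's theorem. Its *mistake rate* is the probability that $a_\tau$ is not correct. *Learning is complete* if the mistake rate tends to zero along every sequence of equilibria with $\lambda\to0$.

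The probability of a mistake at belief $p$ is $p[1-q_1(p)]+(1-p)q_0(p)$. It is continuous and positive on $(0,1)$, and it vanishes at both endpoints.

## 3 Analysis

We first relate the behavior at adjacent counts. When $\lambda=0$, we interpret $\mu_\theta$ as the stationary distribution of $n_t$.

**Lemma 1.** *For all beliefs $p_0,\dots,p_m\in(0,1)$, all $\lambda\in[0,1/2]$, each state $\theta$, and each $n<m$,*

$$\Big|(m-n)\,\mu_\theta(n)\,q_\theta(p_n)-(n+1)\,\mu_\theta(n+1)\,[1-q_\theta(p_{n+1})]\Big|\le 2^{m+2}m^2\lambda .$$

The proof is in Appendix A. The case $\lambda=0$ is due to Antić and Pei (2026). Dividing their equation in one state by that in the other shows that interior steady-state beliefs satisfy

$$\phi_1(p_n)=\phi_0(p_{n+1})\qquad\text{for }n=0,\dots,m-1. \tag{3.1}$$

This suggests the following recursion. Let

$$z_1:=\phi_1(0),\qquad z_{k+1}:=\phi_1\big(\phi_0^{-1}(z_k)\big)\quad\text{as long as }z_k<\phi_0(1).$$

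Let $m^*$ be the first $k$ with $z_k\ge\phi_0(1)$, and let $m^*=\infty$ if there is none. It does not depend on the prior. We say that **dissent is informative** if $\phi_1(0)>0$ and $\phi_0(1)<1$.

**Theorem 1.** *Learning is complete if and only if $m\ge m^*$. Moreover, $m^*$ is finite if and only if dissent is informative.*

The proof is in Appendix B. To see the idea, think of the $m$ values in (3.1) as the rungs of a ladder. The lowest rung lies above $\phi_1(0)$, the highest lies below $\phi_0(1)$, and adjacent rungs are separated by the information in one action. Mistakes can persist only if the ladder fits between these bounds, and it fits exactly when $m<m^*$.

With identical costs $c$, we have $\phi_1(0)\ge c\ge\phi_0(1)$. This is the overturning principle of Smith and Sørensen (2000), and it gives the familiar conclusion that one predecessor is enough. Informative dissent is a weaker requirement. A dissenter need not persuade anyone to follow him, as long as he creates some doubt.

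**Corollary 1.**

1. *Suppose that costs are uniform on $(0,1)$, and that each agent learns the state with probability $\eta\in(0,1)$ and otherwise learns nothing. Then Assumption 1 holds, and learning is complete if and only if $(m+1)\eta\ge1$.*
2. *Suppose that each signal equals $\theta$ plus normal noise. Then Assumption 1 holds for every $G$, with $\phi_1(0)=\underline c$ and $\phi_0(1)=\overline c$. Hence $m^*=1$ if and only if costs are identical, and $m^*<\infty$ if and only if $\underline c>0$ and $\overline c<1$.*

With normal signals, the range of costs decides whether a finite memory suffices. How much memory is needed depends on how costs are spread over that range. A society divided into separate camps needs exponentially more.

**Proposition 1.** *Let signals be normal with precision $\rho$, and fix $G$ with $0<\underline c<\overline c<1$.*

1. *If $G$ has a density bounded away from zero on $[\underline c,\overline c]$, then $m^*=O(1/\rho)$ as $\rho\to0$.*
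2. *If the support of $G$ is not an interval, then $m^*\ge e^{\beta/\rho}$ for some $\beta>0$ and all small $\rho$.*

The proofs are in Appendix C. When the social belief lies between two camps, an action mostly reveals the agent's camp, so the rungs of the ladder are very close together.

Next, we let agents know more. An *observation structure with memory $m$* gives agent $t$ an observation $I_t$, which is a function of $t$ and of earlier actions, and from which $n_t$ can be recovered. An equilibrium is a strategy that best replies to the social belief $\Pr(\theta=1\mid I_\tau)$ that it induces. If $I_t$ reveals $t$, agents *know their positions*. This is the standard sequential model, whose equilibria do not depend on $\lambda$.

**Theorem 2.**

1. *If dissent is informative, there is a finite $\overline m$ such that learning is complete for every prior and every observation structure with memory $m\ge\overline m$. If agents also know their positions, then almost surely all but finitely many of them take the correct action, and the expected number of periods with $a_t\ne a_{t-1}$ is finite.*
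2. *If dissent is not informative, and $I_t=n_t$ or $I_t=(a_{t-m},\dots,a_{t-1})$, then for every $m$ the mistake rate stays bounded away from zero along every sequence of equilibria with $\lambda\to0$.*

The proof is in Appendix D. Lemma 1 is of no use for part 1, because behavior may now depend on time and on the order of actions. We use the improvement principle described in the introduction instead. In the setting of part 2, the entire history would still yield complete learning: the public belief is then a martingale, and $q_0<q_1$ rules out interior limits.

## 4 Many States and Many Actions

This section allows any finite set of states $\Theta$ and any finite set of actions $A$. Agent $t$ earns $u(a_t,\theta)-c_t(a_t)$. The cost vectors $c_t\in\mathbb R^A$ are private, i.i.d., independent of everything else, and have compact support. Signals are i.i.d. given $\theta$ and are otherwise arbitrary. We drop Assumption 1 and allow any tie-breaking.

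An observation structure has memory $m$ if $I_t$ reveals how many of the last $m$ agents took each action. Actions dated before period 1 are independent and uniform on $A$.

We assume *strict agreement*: in each state, all cost vectors in the support have the same unique best action, which we call correct. Under uncertainty, types may disagree. A belief is *settled* if all states in its support have the same correct action. The *value of the signal* at a belief is the gain in expected payoff from observing the signal, averaged over costs.

**Theorem 3.** *Under strict agreement, the following statements are equivalent.*

1. *For every prior, learning is complete when agents observe the entire history.*
2. *The value of the signal is positive at every belief that is not settled.*
3. *There is a finite $\overline m$ such that learning is complete for every prior and every observation structure with memory $m\ge\overline m$.*

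*In statement 3, $\overline m$ can be chosen so that, if agents know their positions, then in every equilibrium almost surely all but finitely many of them take the correct action, and the expected number of periods with $a_t\ne a_{t-1}$ is finite.*

The proof is in Appendix D. With a single cost vector, statement 2 is the condition that characterizes learning in Theorem 1 of Kartik et al. (2024). The value of the signal to a given type is continuous in that type's costs, so statement 2 holds as soon as it holds for one cost vector in the support. Thus, if any one type would learn in a society of its own, the mixed society learns with a finite memory. Every sufficient condition for learning under identical preferences, such as the excludability condition of Kartik et al., therefore carries over.

Strict agreement cannot be weakened to agreement among almost all types. With uniform costs and normal signals, only the types $0$ and $1$ are ever indifferent when the state is known. Yet by Corollary 1, no finite memory suffices.

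## 5 Concluding Remarks

Hidden differences in preferences raise the amount of memory that a society needs, but under broad conditions that amount remains finite. We close by discussing how agents are sampled, and what our results do not cover.

**Other Sampling Rules:** The sample need not consist of the last $m$ agents.

**Proposition 2.** *Suppose that agents know their positions. Consider either the baseline model with informative dissent, or the model of Section 4 under statement 2 of Theorem 3. For all sufficiently large $m$, the probability that agent $t$ takes the correct action tends to one in every equilibrium in each of the following cases.*

1. *Agent $t$ observes the action counts of agents $t-\ell_1,\dots,t-\ell_m$, where the sets of $m$ distinct lags are i.i.d. across agents and the largest lag has finite mean.*
2. *Each agent $t>m$ observes only the action counts in a uniformly drawn set of $m$ predecessors.*
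3. *In the model of Section 4, each agent learns the state with an independent probability $\eta>0$. Agents observe their neighbors in an arbitrary deterministic network in which the index of agent $t$'s $m$-th most recent neighbor tends to infinity.*

The proof is in Appendix E. In all three cases, the required $m$ does not depend on the sampling rule.

**Agents Who Always Adopt:** In Antić and Pei (2026), some agents adopt in both states. Then $m$ consecutive adoptions have probability bounded away from zero in the low state, so the last $m$ actions cannot reveal the state. This is why we assume that all types agree once the state is known.

**Open Questions:** The exact threshold in Theorem 1 and the impossibility result in Theorem 2 assume that agents do not know their positions. We have not determined the smallest sufficient memory when they do. We also do not know whether part 3 of Proposition 2 holds without fully informed agents.

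## Appendix A: Proof of Lemma 1

Fix $\theta$ and write $q_n$ for $q_\theta(p_n)$ in this appendix. The window $h=(a_{t-m},\dots,a_{t-1})$ is an irreducible Markov chain on $\{0,1\}^m$. Let $Q$ be its transition matrix and $\nu$ the uniform distribution. The law $\mu$ of the window at time $\tau$ is the unique probability vector with

$$\mu=\lambda\nu+(1-\lambda)\mu Q. \tag{A.1}$$

View each $b=(b_0,\dots,b_m)\in\{0,1\}^{m+1}$ as an edge from $b^-:=(b_0,\dots,b_{m-1})$ to $b^+:=(b_1,\dots,b_m)$, with flow $f(b):=\mu(b^-)Q(b^-,b^+)$. For a set $S$ of windows, (A.1) implies that the total flows leaving and entering $S$ satisfy

$$(1-\lambda)\,[\mathrm{Out}(S)-\mathrm{In}(S)]=\lambda\,[\nu(S)-\mu(S)]. \tag{A.2}$$

In particular, $\mathrm{Out}(S)-\mathrm{In}(S)\le2\lambda$.

Let $|\cdot|$ count ones. Following Antić and Pei (2026), set $g(h):=\prod_{i<|h|}q_i\prod_{i>|h|}(1-q_i)$, where $i$ ranges over $\{0,\dots,m\}$. Then

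$$\omega(b):=g(b^-)Q(b^-,b^+)=\prod_{i<|b|}q_i\prod_{i\ge|b|}(1-q_i)$$

depends only on $|b|$. A window with $n$ ones has two incoming edges, with $n$ and $n+1$ ones, and the same is true of its outgoing edges. So the edges entering any set have the same total $\omega$-weight as those leaving it.

Let $\psi:=\mu/g$, so that $f(b)=\omega(b)\psi(b^-)$. We claim that every edge satisfies

$$\omega(b)\,[\psi(b^-)-\psi(b^+)]\le2\lambda. \tag{A.3}$$

Let $s:=\psi(b^+)$, and assume that $\psi(b^-)>s$, since otherwise there is nothing to prove. Take $S:=\{\psi>s\}$. Every edge entering $S$ starts where $\psi\le s$. Hence

$$2\lambda\ \ge\ \mathrm{Out}(S)-\mathrm{In}(S)\ \ge\sum_{d\text{ leaving }S}\omega(d)\,[\psi(d^-)-s].$$

All terms are positive and $b$ is one of these edges, which proves (A.3).

The rotation $b':=(b_1,\dots,b_m,b_0)$ starts at $b^+$ and has $\omega(b')=\omega(b)$. So (A.3) says that $f(b)-f(b')\le2\lambda$. Iterating, any two rotations of $b$ have flows within $2m\lambda$ of each other. Let $\bar f(b)$ be the average flow over the $m+1$ rotations of $b$. Then $|f-\bar f|\le2m\lambda$.

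Consider the edges with $n+1$ ones. Those ending in 1 have total flow $\mu(n)q_n$, and those ending in 0 have total flow $\mu(n+1)(1-q_{n+1})$. Under the rotation-invariant $\bar f$, these two totals are in the ratio $(n+1):(m-n)$. There are at most $2^{m+1}$ edges, and the lemma follows. ∎

## Appendix B: Proof of Theorem 1

**Learning is complete if $m\ge m^*$.** Take equilibria with $\lambda\to0$. Pass to a subsequence along which the beliefs $p_n$ and the unconditional probabilities $\mu(n):=\Pr(n_\tau=n)$ converge, and use the same symbols for the limits. Averaging Lemma 1 over the states gives

$$(m-n)\,\mu(n)\,q(p_n)=(n+1)\,\mu(n+1)\,[1-q(p_{n+1})]. \tag{B.1}$$

Lemma 1 for $\theta=1$ gives the same equation with the left side multiplied by $\phi_1(p_n)$ and the right side by $\phi_0(p_{n+1})$.

Call $n\in\{0,\dots,m-1\}$ *active* if both sides of (B.1) are positive. In that case (3.1) holds at $n$, and

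$$0<p_n\le\phi_1(p_n)=\phi_0(p_{n+1})\le p_{n+1}<1.$$

Both actions then have positive probability at both counts, so the indices adjacent to $n$ are active too. Thus either every index is active or none is.

If every index is active, induction on $k$ gives $z_k<\phi_1(p_{k-1})=\phi_0(p_k)<\phi_0(1)$ for $k=1,\dots,m$. This contradicts $m\ge m^*$. So no index is active, and every count with $\mu(n)>0$ has $p_n\in\{0,1\}$. The mistake rate therefore tends to zero.

**Learning is not complete if $m<m^*$.** For $\mathbf p=(p_0,\dots,p_m)\in(0,1)^{m+1}$, define

$$F^\lambda_n(\mathbf p):=\log\frac{\pi\mu_1(n)}{(1-\pi)\mu_0(n)}-\operatorname{logit}p_n,$$

where $\operatorname{logit}p:=\log[p/(1-p)]$. The equilibria are the zeros of $F^\lambda$. Since (A.1) has a unique solution, $F^\lambda(\mathbf p)$ is jointly continuous, including at $\lambda=0$. By Lemma 1,

$$F^0_{n+1}-F^0_n=\xi_n:=\operatorname{logit}\phi_1(p_n)-\operatorname{logit}\phi_0(p_{n+1}). \tag{B.2}$$

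First set $\xi=0$, so that (3.1) determines $\mathbf p$ from $p_0$. Consider the values $p_0\in[0,1)$ for which this recursion is defined and gives $p_m<1$. They include $0$ because $m<m^*$. By monotonicity and continuity, they form an interval $[0,\bar p)$. As $p_0\uparrow\bar p$ we have $p_m\to1$, since otherwise $\bar p$ would belong to the interval.

For $p_0\in(0,\bar p)$, all $F_n^0$ equal a common value $F$. Summing $\mu_1(n)$ over $n$ gives

$$\frac{\pi}{1-\pi}=e^{F}\sum_{n=0}^m\mu_0(n)\frac{p_n}{1-p_n}.$$

As $p_0\downarrow0$, every $p_n$ stays bounded away from 1, and $q_0(p_0)\to0$. Lemma 1 then gives $\mu_0(n)\to0$ for $n=1,\dots,m$ in turn. The sum tends to zero, so $F\to+\infty$. Exchanging the roles of the two states shows that $F\to-\infty$ as $p_0\uparrow\bar p$. Choose $p'<p''$ in $(0,\bar p)$ with $F>0$ at $p'$ and $F<0$ at $p''$.

For small $\varepsilon>0$, each point $(p_0,\xi)$ of the box $[p',p'']\times[-\varepsilon,\varepsilon]^m$ continuously determines a vector $\mathbf p\in(0,1)^{m+1}$. Also, $F_0^0$ is positive on the face $p_0=p'$ and negative on the face $p_0=p''$. By (B.2) and uniform continuity, for all small $\lambda$, each coordinate of

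$$\big(F^\lambda_0,\ F_1^\lambda-F_0^\lambda,\ \dots,\ F^\lambda_m-F^\lambda_{m-1}\big)$$

has opposite signs on the corresponding pair of opposite faces. By the Poincaré–Miranda theorem, this map has a zero in the box. The resulting equilibrium beliefs lie in a compact subset of $(0,1)$ that does not depend on $\lambda$. Their mistake rates are therefore bounded away from zero.

**Finiteness of $m^*$.** If $\phi_1(0)=0$, then $z_k=0$ for all $k$. If $\phi_0(1)=1$, then $z_k<1$ for all $k$. In both cases $m^*=\infty$. If dissent is informative, then $\Delta:=\min_{[0,1]}(\phi_1-\phi_0)>0$. Since $k\Delta\le z_k\le1$ whenever $z_k$ is defined, we obtain

$$m^*\le1/\Delta. \tag{B.3}$$

This completes the proof. ∎

## Appendix C: Proofs of Corollary 1 and Proposition 1

**Proof of Corollary 1.** In part 1, $q_1(p)=\eta+(1-\eta)p$ and $q_0(p)=(1-\eta)p$, so $q(p)=p$. Hence $\phi_1(p)=\eta+(1-\eta)p$ and $\phi_0(p)=(1-\eta)p$. It follows that $z_k=k\eta$, and $m\ge m^*$ if and only if $m\eta\ge1-\eta$.

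For part 2, let $\rho$ be the precision, let $\ell:=\operatorname{logit}p$, and let $\Gamma(r):=\Pr(\operatorname{logit}c<r)$. In state $\theta$, the posterior log-odds $R:=\ell+\log\Lambda$ are normal with mean $\ell+(\theta-\frac12)\rho$ and variance $\rho$. A change of measure gives

$$\frac{\phi_1(p)}{1-\phi_1(p)}=\frac{\mathbb E[e^R\,\Gamma(R)\mid\theta=0]}{\mathbb E[\Gamma(R)\mid\theta=0]}.$$

This is the mean of $e^r$ under the density proportional to $\Gamma(r)e^{-r^2/(2\rho)-r/2}e^{r\ell/\rho}$. These densities increase strictly with $\ell$ in the likelihood ratio order, so $\phi_1$ is strictly increasing.

The densities vanish below $\underline r:=\operatorname{logit}\underline c\ge-\infty$. Fix $\underline r<r'<r''$ and let $\ell<0$. Before normalization, the mass below $r'$ is at least a positive constant times $e^{r'\ell/\rho}$. The integral of $e^r$ above $r''$ is at most a constant times $e^{r''\ell/\rho}$. So the mean tends to $e^{\underline r}$ as $\ell\to-\infty$, which gives $\phi_1(0)=\underline c$. The argument for $\phi_0$ is symmetric. ∎

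**Proof of Proposition 1.** Direct calculation gives

$$\phi_1-\phi_0=\frac{p(1-p)(q_1-q_0)}{q(1-q)}. \tag{C.1}$$

For part 1, let $J$ be the support of $\operatorname{logit}c$. Suppose first that $\ell$ is at distance more than $\sqrt\rho$ from $J$. Since $\phi_1(p)\ge\max\{p,\underline c\}$ and $\phi_0(p)\le\min\{p,\overline c\}$, the difference $\phi_1-\phi_0$ is at least a positive constant times $\sqrt\rho$.

Otherwise, $p(1-p)$ is bounded away from zero, and

$$q_1-q_0=\Pr\big(|\operatorname{logit}c-\sqrt\rho\,Z-\ell|\le\rho/2\big),$$

where $Z$ is standard normal. Within distance $2\sqrt\rho$ of $J$, the density of $\operatorname{logit}c-\sqrt\rho\,Z$ is bounded away from zero, uniformly in small $\rho$. By (C.1), $\phi_1-\phi_0$ is at least a positive constant times $\rho$. Now apply (B.3).

For part 2, take $p'<p''$ in $(\underline c,\overline c)$ such that $[p',p'']$ is disjoint from the support. Then $G(p')\in(0,1)$. Normal tail bounds give $\beta>0$ such that $|q_\theta(p)-G(p')|\le e^{-3\beta/\rho}$ on $[p',p'']$ for small $\rho$. By (C.1), $\phi_1-\phi_0\le e^{-2\beta/\rho}$ there for small $\rho$.

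The increasing map $\phi_1\circ\phi_0^{-1}$ thus moves points of $[\phi_0(p'),\phi_0(p'')]$ by at most $e^{-2\beta/\rho}$. By induction, $z_k\le\phi_0(p')+ke^{-2\beta/\rho}$ as long as the right side is at most $\phi_0(p'')$. Since $\phi_0(p'')-\phi_0(p')\to p''-p'$, we obtain $m^*\ge e^{\beta/\rho}$ for small $\rho$. ∎

## Appendix D: Proofs of Theorems 2 and 3

We use the notation of Section 4 for both models. In the baseline model, $u(a,\theta)=\theta a$, action 0 has cost zero, and the settled beliefs are 0 and 1. We extend $u$ bilinearly to mixed actions and beliefs, and write $e_a$ for the point mass on $a$.

The *disagreement* in $y\in\Delta(A)$ is $D(y):=1-\sum_ay_a^2$. It satisfies

$$1-\max_ay_a\ \le\ D(y)\ \le\ 2\big(1-\max_ay_a\big).$$

Let $\tilde c$ be a random vector in $[-B,B]^A$, which we choose in Lemma 4. Let $K(y)$ be the infimum of $\mathbb E\,\tilde c(\alpha)$ over randomized rules $\alpha$ that assign actions to realizations of $\tilde c$ and have overall distribution $y$. Let $V(p):=\mathbb E\max_a[u(a,p)-\tilde c(a)]$. Then $V(p)\ge u(y,p)-K(y)$ for all $p$ and $y$.

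**Lemma 2.** *$K$ is convex, and $|K(y)-K(y')|\le B\|y-y'\|_1$. For each action $a$, there is an affine function $H_a\le K$ such that $K(y)-H_a(y)=o(1-y_a)$ as $y\to e_a$.*

*Proof.* Convexity follows by mixing rules. A rule with distribution $y$ can be turned into one with distribution $y'$ by changing its action with probability $\|y-y'\|_1/2$. This gives the Lipschitz bound.

Let $d_b:=\operatorname{ess\,inf}[\tilde c(b)-\tilde c(a)]$ and $H_a(y):=\mathbb E\,\tilde c(a)+\sum_by_bd_b$. Clearly $H_a\le K$. Given $\xi>0$, each event $E_b:=\{\tilde c(b)-\tilde c(a)\le d_b+\xi\}$ has positive probability. Choose each $b\ne a$ with conditional probability $y_b\mathbf 1_{E_b}/\Pr(E_b)$, and choose $a$ otherwise. For $y$ near $e_a$, this rule is feasible and costs at most $H_a(y)+\xi(1-y_a)$. ∎

The next lemma bounds the loss from sampling noise. The bound has no constant term, and the sampled actions may depend on each other arbitrarily.

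**Lemma 3.** *For every $\varepsilon\in(0,1/2]$, the following holds for all sufficiently large $m$. Let $b_1,\dots,b_m$ be random actions and $\mathcal G_1\subset\dots\subset\mathcal G_m$ be $\sigma$-fields such that $b_j$ is $\mathcal G_k$-measurable for $j<k$. Let $x_k$ be the law of $b_k$ given $\mathcal G_k$, let $\sigma_k:=\mathbb E[1-\max_ax_k(a)]$, and let $y:=\frac1m\sum_ke_{b_k}$. Then*

$$\mathbb EK(y)\le\frac1m\sum_{k=1}^m\mathbb EK(x_k)+\varepsilon\,\mathbb ED(y)+\frac{4B}m\sum_{k\le\varepsilon m}\sigma_k, \tag{D.1}$$

$$\mathbb ED(y)\ge\frac2{m^2}\sum_{k=1}^m(k-1)\sigma_k. \tag{D.2}$$

*Proof.* For $j<k$, let $d_{jk}:=\Pr(b_j\ne b_k)=\mathbb E[1-x_k(b_j)]\ge\sigma_k$. Then $\mathbb ED(y)=\frac2{m^2}\sum_{j<k}d_{jk}$, which gives (D.2).

Let $\xi:=\varepsilon^2/2$. By Lemma 2, there is $r_0>0$ such that $K-H_a\le\xi(1-y_a)$ whenever $1-y_a\le r_0$. The functions $K-H_a$ also have a common Euclidean Lipschitz constant $L$. Take $m\ge1/\varepsilon$ so large that $2L/\sqrt{mr_0}\le\xi$.

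Fix $j\le\varepsilon m$. Let $y'$ and $x'$ be the averages of $e_{b_k}$ and of $x_k$ over the $M:=m-j\ge m/2$ indices $k>j$. Let $r:=1-y'(b_j)$, so that $M\,\mathbb Er=\sum_{k>j}d_{jk}$. The vectors $e_{b_k}-x_k$ are martingale differences, so

$$\mathbb E\|y'-x'\|_2^2=\frac1{M^2}\sum_{k>j}\mathbb ED(x_k)\le\frac{2}{M^2}\sum_{k>j}d_{jk}\le\frac{4\,\mathbb Er}m .$$

Since $H_{b_j}$ is affine and $b_j$ is $\mathcal G_k$-measurable for $k>j$, we also have $\mathbb EH_{b_j}(y')=\mathbb EH_{b_j}(x')$. Write $R:=K-H_{b_j}\ge0$. We split according to whether $r\le r_0$, and use the Cauchy–Schwarz and Markov inequalities:

$$\begin{aligned}\mathbb E[K(y')-K(x')]=\mathbb E[R(y')-R(x')]&\le\xi\,\mathbb Er+L\,\mathbb E\big[\|y'-x'\|_2\,\mathbf 1_{\{r>r_0\}}\big]\\&\le\xi\,\mathbb Er+L\sqrt{\frac{4\,\mathbb Er}m\cdot\frac{\mathbb Er}{r_0}}\ \le\ 2\xi\,\mathbb Er.\end{aligned}$$

For $k\le j$, we have $\mathbb E\|e_{b_k}-x_k\|_1=2\,\mathbb ED(x_k)\le4\sigma_k$, and hence $\mathbb EK(e_{b_k})\le\mathbb EK(x_k)+4B\sigma_k$. Convexity gives $mK(y)\le\sum_{k\le j}K(e_{b_k})+MK(y')$ and $MK(x')\le\sum_{k>j}K(x_k)$. Together,

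$$m\,\mathbb EK(y)\le\sum_{k=1}^m\mathbb EK(x_k)+4B\sum_{k\le\varepsilon m}\sigma_k+2\xi\sum_{k>j}d_{jk}.$$

Average this over the $\lfloor\varepsilon m\rfloor\ge\varepsilon m/2$ values of $j$. The last term becomes at most $(2\xi/\varepsilon)\,m\,\mathbb ED(y)=\varepsilon m\,\mathbb ED(y)$, which proves (D.1). ∎

We now show that disagreement benefits the agent who observes it.

**Lemma 4.** *Consider the baseline model with informative dissent, or the model of Section 4 under statement 2 of Theorem 3. There exist a bounded $\tilde c$, a constant $\kappa>0$, and a continuous function $v\ge0$ that is positive at all unsettled beliefs, with the following property. If a best reply at social belief $p$ has action distribution $x^\theta$ in state $\theta$, then for every $y\in\Delta(A)$,*

$$\mathbb E_{\theta\sim p}\big[u(x^\theta,\theta)-K(x^\theta)\big]\ \ge\ u(y,p)-K(y)+\kappa D(y)+\tfrac12v(p). \tag{D.3}$$

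*Proof.* It suffices to find $\tilde c$, a function $v$ of the stated kind, and $\gamma>0$ such that:

(a) the left side of (D.3) is at least $V(p)+v(p)$;

(b) in each state, the correct action beats every other action by at least $2\gamma$ for all cost vectors in the support of $\tilde c$.

To see this, let $O$ be the set of beliefs at which one action beats every other by more than $\gamma$ for all such vectors. It is open, and by (b) it contains the settled beliefs. So $v\ge\underline v$ outside $O$ for some $\underline v>0$, and there $v(p)/2\ge\underline vD(y)/2$. If $p\in O$ and $a$ is the action in question, then

$$V(p)-[u(y,p)-K(y)]\ge\gamma(1-y_a)\ge\gamma D(y)/2.$$

In both cases, (a) yields (D.3) with $\kappa:=\min\{\underline v,\gamma\}/2$.

*The model of Section 4.* Let $\tilde c$ be the true cost vector and $v$ the value of the signal. The function $v$ is continuous, since the optimal payoffs with and without the signal are both Lipschitz in $p$. A best reply earns $V(p)+v(p)$, and its expected cost in state $\theta$ is at least $K(x^\theta)$. This gives (a). Strict agreement and compactness give (b).

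*The baseline model.* True costs may violate (b), so we truncate them. For $\delta\in[0,1/2]$, let the adoption cost under $\tilde c$ be $\min\{\max\{c,\delta\},1-\delta\}$. Write $K_\delta$ and $V_\delta$ for the resulting functions, and identify $y$ with the probability of adoption. Keeping the true adoption probabilities $q_\theta=q_\theta(p)$, define

$$v_\delta(p):=pq_1-pK_\delta(q_1)-(1-p)K_\delta(q_0)-V_\delta(p).$$

This function is continuous on $[0,1]$, with value zero at both endpoints. For $\delta>0$, (b) holds, and (a) holds with $v=v_\delta$ by definition. It remains to show that $v_\delta>0$ on $(0,1)$ for small $\delta$.

As in the previous case, $v_0$ is at least the value of the signal, which is positive on $(0,1)$ because signals are unbounded. Also, $|v_\delta-v_0|\le2\delta$. So it suffices to find fixed neighborhoods of 0 and 1 in $(0,1)$ on which $v_\delta>0$ for all small $\delta$. The relabeling $(\theta,a,c)\mapsto(1-\theta,1-a,1-c)$ changes payoffs by a term that does not depend on the action, so we need only treat $p$ near 0.

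If $\underline c>0$, take $p,\delta\le\min\{\underline c,1/2\}$. Then $K_\delta\le K_0$ and $V_\delta(p)=V_0(p)=0$. Hence $v_\delta(p)\ge v_0(p)>0$.

If $\underline c=0$, we use three bounds: $K_\delta(y)\le K_0(y)+\delta y$, $K_0(y)\le y\,\mathbb Ec$, and $V_\delta(p)\le pG(p)$ for $p\le1/2$. Since $\phi_1(0)>0$, there is also a constant $C$ with $(1-p)q_0\le Cpq_1$. Therefore

$$\frac{v_\delta(p)}{pq_1}\ \ge\ 1-\mathbb Ec-(1+C)\delta-C\,\frac{K_0(q_0)}{q_0}-\frac{G(p)}{q_1}.$$

Since $\mathbb Ec<1$, it is enough to show that the last two terms vanish as $p\to0$. The first does because $q_0\to0$ and $K_0(y)/y\to\underline c=0$ as $y\to0$. For the second, note that $G(p)\to0$. If $\Pr(\Lambda=\infty\mid\theta=1)>0$, then $q_1$ is bounded away from zero and we are done. Otherwise, $\beta:=\Pr(\Lambda>1\mid\theta=0)>0$. An agent with $c\le p$ and $\Lambda>1$ adopts, so $\beta G(p)\le q_0\le2Cpq_1$, and again $G(p)/q_1\to0$. ∎

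Fix $\tilde c$, $\kappa$, and $v$ from Lemma 4. The probability of a mistake tends to zero as the social belief approaches a settled belief. We noted this for the baseline model in Section 2. In the model of Section 4, it holds because the expected loss relative to full information tends to zero, while each mistake costs at least $2\gamma$. By compactness, for each $\zeta>0$ there is $C_\zeta$ such that

$$\Pr(\text{mistake}\mid\text{social belief }p)\le\zeta+C_\zeta\,v(p). \tag{D.4}$$

We state the improvement principle for general samples, so that it also covers Proposition 2. Agent $t$ samples agents $i_1(t)<\dots<i_m(t)<t$, drawn independently of everything else. His observation reveals the empirical distribution $y_t$ of their actions. Let $P_t$ be his social belief. Nonnegative summable weights $(w_t)_{t\ge1}$ are *balanced with constant $C_0$* if, for every $k$ and every deterministic sequence $f$ with $|f|\le1$,

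$$\Big|\sum_tw_t\big(\mathbb Ef_{i_k(t)}-f_t\big)\Big|\le C_0 .$$

**Lemma 5.** *Under the hypotheses of Lemma 4, there exist $\overline m\ge2$ and $C<\infty$, depending only on payoffs, costs, and signals, with the following property. Let $m\ge\overline m$, and let the weights be balanced with constant $C_0$. Suppose that $w_t=(1-\lambda)^{t-1}$ or that agents know their positions. Then in every equilibrium,*

$$\sum_tw_t\,\mathbb E\big[D(y_t)+v(P_t)\big]\le C\,C_0 .$$

*Proof.* Take $\varepsilon:=\min\{1/2,\ \kappa/(2+16B)\}$, and take $\overline m$ from Lemma 3. Let $x_t$ be the law of $a_t$ given $\theta$, all earlier actions, and the observations of all agents up to and including $t$. Since an agent's cost and signal are fresh draws, $x_t$ is the action distribution of his best reply in state $\theta$. For $t\le0$, it is uniform. Define the bounded sequences

$$U_t:=\mathbb E[u(a_t,\theta)-K(x_t)],\qquad\sigma_t:=\mathbb E\big[1-\max_ax_t(a)\big].$$

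We condition on agent $t$'s sample and apply (D.1). Since $u$ is linear in $y$,

$$\mathbb E[u(y_t,\theta)-K(y_t)]\ \ge\ \frac1m\sum_{k=1}^m\mathbb EU_{i_k(t)}-\varepsilon\,\mathbb ED(y_t)-\frac{4B}m\sum_{k\le\varepsilon m}\mathbb E\sigma_{i_k(t)}. \tag{D.5}$$

Write $\mathcal D:=\sum_tw_t\mathbb ED(y_t)$, $\ \mathcal V:=\sum_tw_t\mathbb Ev(P_t)$, and $\Sigma:=\sum_tw_t\sigma_t$. Apply (D.3) with $p=P_t$ and $y=y_t$. Under either hypothesis, the social belief is the law of $\theta$ given the observation when the position is drawn in proportion to $w$. Taking expectations gives

$$\sum_tw_tU_t\ \ge\ \sum_tw_t\,\mathbb E[u(y_t,\theta)-K(y_t)]+\kappa\mathcal D+\tfrac12\mathcal V .$$

Substitute (D.5). By balancedness, the terms in $U$ cancel up to a bounded error:

$$(\kappa-\varepsilon)\mathcal D-4B\varepsilon\,\Sigma+\tfrac12\mathcal V\ \le\ \big(\max|u|+B+4B\varepsilon\big)C_0 .$$

Finally, (D.2) and balancedness give $\mathcal D\ge\frac{m-1}m(\Sigma-C_0)$, so $\Sigma\le2\mathcal D+C_0$. Since $\kappa-\varepsilon-8B\varepsilon\ge\kappa/2$, the lemma follows. ∎

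**Proof of Theorem 2, part 1, and of Theorem 3.** Assume the hypotheses of Lemma 4, and let $m\ge\overline m$. When the sample consists of the last $m$ agents, the weights $w_t=(1-\lambda)^{t-1}$ are balanced with constant $2m$. This is because they are decreasing and at most 1, so a shift by $k$ periods changes them by at most $2k$ in total.

Lemma 5 gives $\mathbb Ev(P_\tau)\le2mC\lambda$. By (D.4), learning is complete.

If agents know their positions, fix an equilibrium and let $\lambda\to0$. This gives $\sum_t\mathbb E[D(y_t)+v(P_t)]\le2mC$. Since $D(y_t)\ge1/m$ whenever $a_{t-1}\ne a_{t-2}$, the expected number of switches is finite, and actions converge almost surely. By (D.4), the probability of a mistake tends to zero, so the limit action is almost surely correct.

This proves part 1 of Theorem 2. In Theorem 3, it shows that statement 2 implies statement 3 and the final claim. Statement 3 implies statement 1, because the entire history is an observation structure with memory $\overline m$.

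Suppose now that statement 2 fails at an unsettled belief, and take that belief as the prior. Let every agent ignore his signal and the history, and take an action that is optimal for his costs under the prior. Actions are then independent of the state, so this is an equilibrium. Its mistake rate is a positive constant, so statement 1 fails. ∎

**Proof of Theorem 2, part 2.** By symmetry, assume that $\phi_1(0)=0$. Suppose that the mistake rate tends to zero along equilibria with $\lambda\to0$. Then the window at time $\tau$ is all zeros in state 0, and all ones in state 1, with probability tending to one. So the beliefs at these two windows tend to 0 and 1, respectively. Pass to a subsequence along which all beliefs converge. Equation (A.2) holds under both observation structures.

*Exact sequences.* Let $S$ be the set of windows whose belief tends to 0. Then $0<\nu(S)<1$, $\mu_0(S)\to1$, and $\mu_1(S)\to0$. By (A.2), eventually $\mathrm{Out}_1\ge\mathrm{In}_1$ and $\mathrm{Out}_0\le\mathrm{In}_0$, where subscripts denote states. All four flows are positive, so

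$$\mathrm{Out}_1/\mathrm{Out}_0\ \ge\ \mathrm{In}_1/\mathrm{In}_0 .$$

On an edge where action $a$ is taken at belief $p$, the ratio of the flows in the two states is $(1-\pi)/\pi$ times the odds of $\phi_a(p)$. Since $\phi_0(0)=\phi_1(0)=0$, the left side tends to zero. Since $\phi_0>0$ on $(0,1]$, the right side is bounded away from zero. This is a contradiction.

*Counts.* Choose $n<m$ with $p_n\to0$ and $\lim p_{n+1}>0$. Let $X_\theta:=\mu_\theta(n)q_\theta(p_n)$ and $Y_\theta:=\mu_\theta(n+1)[1-q_\theta(p_{n+1})]$. As above, $X_1=o(X_0)$ and $Y_0=O(Y_1)$. Apply (A.2) in state 1 to the windows with at most $n$ ones. Their outflow is at most $X_1$ and their probability tends to zero, so $\lambda=O(X_1)$. Lemma 1 now gives

$$X_0=O(Y_0+\lambda)=O(Y_1+\lambda)=O(X_1+\lambda)=O(X_1)=o(X_0).$$

This contradicts $X_0>0$. ∎

## Appendix E: Proof of Proposition 2

By (D.4), it suffices in parts 1 and 2 to show that $\mathbb Ev(P_t)\to0$.

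**Part 1.** The weights $w_t=\mathbf 1_{\{t\le T\}}$ are balanced with a constant equal to twice the mean of the largest lag. Applying Lemma 5 and letting $T\to\infty$ gives $\sum_t\mathbb Ev(P_t)<\infty$.

**Part 2.** Here $\Pr(i_k(t)=i)=\binom{i-1}{k-1}\binom{t-1-i}{m-k}\big/\binom{t-1}m$. We use the identity $1\big/\big[t\binom{t-1}m\big]=\int_0^1s^m(1-s)^{t-1-m}\,ds$ and the negative binomial series. For $i\ge k$, they give

$$\sum_{t>m}\frac{\Pr(i_k(t)=i)}t=\binom{i-1}{k-1}\int_0^1s^{k-1}(1-s)^{i-k}\,ds=\frac1i .$$

Let $w_t:=\frac1t\mathbf 1_{\{m<t\le T\}}$. The sequences $w_i$ and $\sum_tw_t\Pr(i_k(t)=i)$ are both at most $\frac1i\mathbf 1_{\{i\le T\}}$. Each falls short of that bound by exactly $\sum_{i\le m}1/i\le m$ in total. So the weights are balanced with constant $2m$, and Lemma 5 gives $\sum_{t>m}\mathbb Ev(P_t)/t<\infty$.

For $m<t<t'$, the sample of agent $t'$ lies in $\{1,\dots,t-1\}$ with probability at least $1-m(t'-t)/t$. Conditional on this event, it is distributed as agent $t$'s sample. So the joint laws of the state and the observed counts at $t$ and $t'$ differ by at most $m(t'-t)/t$ in total variation. Moreover, $\mathbb Ev(P_t)$ is a uniformly continuous function of that joint law.

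Suppose that $\mathbb Ev(P_t)\ge2\zeta>0$ for infinitely many $t$. Then there is $\zeta'>0$ such that $\mathbb Ev(P_{t'})\ge\zeta$ for all $t'\in[t,(1+\zeta')t]$ and all such $t>m$. This contradicts the convergence of the series.

**Part 3.** Let $U^*$ be the expected payoff under full information, and let $L_t$ be agent $t$'s expected loss relative to it. Take $\tilde c$ to be the true cost vector, and take agent $t$'s sample to be his $m$ most recent neighbors. An agent can choose correctly when he learns the state and ignore his signal otherwise. Hence

$$L_t\le(1-\eta)\big(U^*-\mathbb EV(P_t)\big)\le(1-\eta)\big(U^*-\mathbb E[u(y_t,\theta)-K(y_t)]\big).$$

Since $U_i$ is at least agent $i$'s expected payoff, $U^*-U_i\le L_i$. Each mistake costs at least $2\gamma$, so $\sigma_i\le L_i/(2\gamma)$ and $\mathbb ED(y_t)\le\max_kL_{i_k(t)}/\gamma$. By Lemma 3, (D.5) holds for any given $\varepsilon$ once $m$ is large. Thus

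$$L_t\le(1-\eta)\Big[1+\frac{(1+2B)\varepsilon}\gamma\Big]\max_kL_{i_k(t)} .$$

Choose $\varepsilon$ so that the coefficient is less than one. Since $i_1(t)\to\infty$, taking upper limits gives $L_t\to0$. The probability of a mistake is at most $L_t/(2\gamma)$, so it tends to zero. ∎
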